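# One description is enough: a short proof of the source–channel diversity theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Laneman, Martinian, Wornell and Apostolopoulos says that, on two parallel fading channels, multiple description coding with joint decoding attains the distortion exponent of optimal parallel channel coding. We give a short proof from the law of large numbers, Markov's inequality and the volume of a ball. The key observation is that the decoder may return any compatible pair of descriptions in which at least one entry is correct, without knowing which. This leaves one threshold test and one outage event. The proof applies to every two-description code with the right side rate and side accuracy, including the original code.

## 1. Setting and results

We use the model of [1], and refer to the numbering of its arXiv version. Logarithms are natural.

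**Source.** The vector $S\in\mathbb R^K$ has i.i.d. coordinates with finite differential entropy $h$ and finite variance. We normalize to mean 0 and variance 1. Write $|s|^2=K^{-1}\sum_k s_k^2$. The distortion of a system is $D=\limsup_{K\to\infty}\mathbb E|S-\hat S|^2$.

**Channel.** Each of two independent branches is used $N$ times, where $N/K\to\beta>0$. Branch $\ell$ is memoryless with law $W(y\mid x,A_\ell)$. The states $A_1,A_2$ are i.i.d., constant over the block, and known only to the receiver. One input distribution $q$ is optimal in every state. Let $I_\ell$ be the mutual information of branch $\ell$ in state $A_\ell$.

The channel depends on a signal-to-noise ratio $\rho$, which tends to infinity after $K$ does. Write $F\doteq\rho^{-a}$ for $F=\rho^{-a+o(1)}$. We assume that, for some $p>0$,

$$\Pr(I_\ell\le t\log\rho)\doteq\rho^{-p(1-t)}\qquad(0<t<1).\tag{1}$$

This is assumption (44) of [1], evaluated at $\rho^t$ and keeping only the exponent. Rayleigh fading has $p=1$. By monotonicity, (1) still holds if $t$ is replaced by $t+o(1)$ or "$\le$" by "$<$".

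**Source codes.** A *two-description code* maps $S$, for each $K$, to indices $m_1,m_2\in\{1,\dots,M\}$. It has side reconstructions $u_{m_1},v_{m_2}\in\mathbb R^K$ and a central reconstruction determined by $(m_1,m_2)$. It has *rate* $R$ if $\limsup K^{-1}\log M\le R$. We say that $S$ is *$\delta$-covered* if

$$|S-u_{m_1}|\le\delta\quad\text{and}\quad|S-v_{m_2}|\le\delta .$$

The code has *side accuracy* $\delta$ if this happens with probability tending to 1. A single-description code has one index and one reconstruction.

**Architectures.** Three are compared in [1]. The first two are evaluated by the outage formulas (96) and (104) there.

- *Optimal channel coding diversity (CC).* One description, of rate $R$ and distortion at most $d\in(0,1]$, is coded across both branches:
$$D_{\rm CC}=\inf\,[\varepsilon+(1-\varepsilon)d],\qquad \varepsilon=\Pr(\beta(I_1+I_2)<R).$$
- *Source coding diversity (SC).* Two descriptions of rate $R$ are sent and decoded separately. With central and side distortions at most $d_0$ and $d_1$, where $0<d_0\le d_1\le1$,
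$$D_{\rm SC}=\inf\,[\varepsilon^2+2\varepsilon(1-\varepsilon)d_1+(1-\varepsilon)^2d_0],\qquad \varepsilon=\Pr(\beta I_1<R).$$
- *Source coding diversity with joint decoding (JD).* Each description has its own channel encoder, as in SC. One decoder sees both outputs.

The infima are over all source codes. The *distortion exponent* of an architecture is $\liminf_{\rho\to\infty}(-\log D/\log\rho)$. Put

$$\Delta=\frac{4p\beta}{p+2\beta}.$$

**Theorem 1 (main theorem).** *We have $\Delta_{\rm JD}\ge\Delta_{\rm CC}=\Delta$. More precisely:*

*(a) For each $\rho$, take any two-description code whose rate $R$ and side accuracy $\delta$ satisfy $e^{-R}\doteq\rho^{-\Delta/2}$ and $\delta\doteq\rho^{-\Delta/2}$. Send the descriptions with independent random channel codebooks. Then a joint decoder achieves $D\le\rho^{-\Delta+o(1)}$.*

*(b) Such source codes exist.*

*(c) $D_{\rm CC}\doteq\rho^{-\Delta}$.*

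This contains Theorem 7 of [1], together with the benchmark in its Theorem 4. The same tools also give its Theorem 5, which shows that separate decoding falls short.

**Theorem 2.** $\displaystyle \Delta_{\rm SC}=\max\Big\{\frac{8p\beta}{3p+4\beta},\ \frac{4p\beta}{p+4\beta}\Big\}<\Delta.$

## 2. Previous work and what is new

The proof of Theorem 7 in [1] uses the following:

- the El Gamal–Cover coding theorem [2];
- a list-decoding theorem for recovering both descriptions (Theorem 6);
- two high-resolution lemmas, based on the continuity of differential entropy [3];
- a convolution of densities;
- a four-case outage analysis.

Its Theorem 5 relies on the rate region of Ozarow [4] and its high-resolution extension by Zamir [5].

Later work obtains the CC exponent for Rayleigh fading by balancing source distortion against the diversity–multiplexing tradeoff of Zheng and Tse [6]. See Gündüz and Erkip [7, Section III], who also credit Holliday–Goldsmith and Caire–Narayanan. Layered encoders achieve larger exponents [7, 8], but those results do not address a given multiple description encoder. I know of no later proof of the joint decoding theorem.

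There is a degenerate shortcut. Taking $m_1=m_2$ turns every CC system into a JD system, which gives the bare inequality $\Delta_{\rm JD}\ge\Delta_{\rm CC}$. This says nothing about codes whose descriptions differ, such as the code of [1]. Theorem 1(a) covers those codes.

The idea of searching only over compatible pairs is from [1]. Two steps are new here.

1. **Compatible pairs are counted by volume** (Lemma 1). This replaces the mutual information estimates and works for an arbitrary code. It also gives the source coding converse needed for Theorem 2.
2. **Only pairs wrong in both entries need to be excluded** (Lemma 2). Their codewords are independent of the channel outputs, so Shannon's threshold argument [9] applies directly. The list-decoding theorem and the case analysis become unnecessary, and we neither use nor reprove them. Leaving a message unresolved is in the spirit of indirect decoding [10].

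The remaining steps are standard and are proved in full. Sections 3 and 4 use no result from the references.

## 3. Proof of Theorem 1

We use three elementary facts. Put $b=e^{h-2}$ and $C=15/b$.

**(F1)** *A ball of radius $r$ has volume at most $(5r)^K$.* Indeed, the density of $K$ independent $\mathcal N(0,r^2)$ variables is at least $(2\pi e r^2)^{-K/2}\ge(5r)^{-K}$ on $\{|s|\le r\}$.

**(F2)** *If $B\subset\mathbb R^K$ has volume at most $b^K$, then $\Pr(S\in B)=o(1)$, uniformly in $B$.* Let $f$ be the density of $S$. The probability is at most $\Pr(f(S)>e^{-K(h-1)})+e^{-K}$, and $-K^{-1}\log f(S)\to h$ in probability.

**(F3)** *$\mathbb E[\,|S|^2;\ |S|>2\,]\to0$.* This holds because $|S|^2\to1$ in $L^1$.

**Lemma 1 (few pairs are needed).** *For any two-description code and any $\delta>0$, there is a set $G$ of at most $M^2(C\delta)^K$ index pairs such that $|u_i-v_j|\le2\delta$ for all $(i,j)\in G$, and*

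$$\Pr\big(S\text{ is $\delta$-covered and }(m_1,m_2)\notin G\big)\to0 .$$

*Proof.* Call $j$ a neighbor of $i$ if $|u_i-v_j|\le2\delta$, and put $L=M(C\delta)^K$. Let $G$ consist of the pairs $(i,j)$ such that $j$ is a neighbor of $i$ and $i$ has at most $L$ neighbors. Then $G$ has at most $ML$ elements.

Suppose $S$ is $\delta$-covered, so that $m_2$ is a neighbor of $m_1$. If $(m_1,m_2)\notin G$, then $m_1$ has more than $L$ neighbors. Hence $S$ lies in more than $L$ of the $M$ balls of radius $3\delta$ centered at the $v_j$. By (F1), the set of such points has volume at most $M(15\delta)^K/L=b^K$. Apply (F2). ∎

**Lemma 2 (one description is enough).** *A two-description code of rate $R$ and side accuracy $\delta$, sent with independent random channel codebooks, can be jointly decoded with*

$$D\le 9\delta^2+16\Pr\big(\beta(I_1+I_2)\le 2R+\log(C\delta)\big).\tag{2}$$

*Proof.* Draw all codewords $X_\ell(i)$ independently from $q^N$. Send $X_\ell(m_\ell)$ on branch $\ell$, and let $Y_\ell$ be the output. Define

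$$\Lambda_\ell(i)=\frac{W^N(Y_\ell\mid X_\ell(i),A_\ell)}{\int W^N(Y_\ell\mid x,A_\ell)\,q^N(dx)},\qquad T=KM^2(C\delta)^K .$$

Take $G$ from Lemma 1. The decoder *accepts* $(i,j)\in G$ if $\Lambda_1(i)\Lambda_2(j)\ge T$. It takes the first accepted pair $(i,j)$ and outputs the projection of $u_i$ onto the ball $\{|s|\le2\}$. If no pair is accepted, it outputs 0.

*Pairs wrong in both entries are rejected.* Condition on $S$, the states and the outputs. If $i\ne m_1$ and $j\ne m_2$, then $X_1(i)$ and $X_2(j)$ are still independent with law $q^N$. So $\Lambda_1(i)\Lambda_2(j)$ has conditional mean 1. By Markov's inequality, the pair is accepted with probability at most $1/T$. Since $G$ has at most $T/K$ elements, the probability that any such pair is accepted is at most $1/K$.

*Outside outage, the true pair is accepted.* It lies in $G$ with probability tending to 1, by Lemma 1. Given the states, the law of large numbers gives

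$$K^{-1}\log\big(\Lambda_1(m_1)\Lambda_2(m_2)\big)\to\beta(I_1+I_2)$$

in probability, while $\limsup K^{-1}\log T\le2R+\log(C\delta)$. Let $P$ be the probability in (2). By bounded convergence over the states, the true pair is accepted with probability at least $1-P-o(1)$.

*One correct entry suffices.* With probability at least $1-P-o(1)$, the decoder therefore chooses a pair with $i=m_1$ or $j=m_2$, and $S$ is $\delta$-covered. Then $S$ is within $\delta$ of $u_i$ or of $v_j$. Since $|u_i-v_j|\le2\delta$, we get $|S-u_i|\le3\delta$.

When $|S|\le2$, the projection does not increase the error, and the error is always at most 4. When $|S|>2$, the error is at most $2|S|$, which contributes $o(1)$ to the distortion by (F3). This proves (2) on average over the codebooks, and hence also for some deterministic choice of them. ∎

**Lemma 3 (outage).** *For $0<t<2$, we have $\Pr(I_1+I_2\le t\log\rho)\doteq\rho^{-p(2-t)}$.*

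*Proof.* For the lower bound, require $I_1,I_2\le(t/2)\log\rho$ and use (1).

For the upper bound, fix an integer $n\ge1$. Since $I_1,I_2\ge0$, the event is covered by the $n$ rectangles

$$I_1\le\frac kn\,t\log\rho,\qquad I_2\le\frac{n-k+1}{n}\,t\log\rho\qquad(k=1,\dots,n).$$

The upper bound in (1) holds trivially for arguments at least 1. By independence, each rectangle therefore has probability at most $\rho^{-p(2-t-t/n)+o(1)}$. Let $\rho\to\infty$ and then $n\to\infty$. ∎

Take $t=\Delta/(2\beta)=2p/(p+2\beta)$, for which $p(2-t)=\Delta$. Lemma 3 and monotonicity give

$$\Pr\big(\beta(I_1+I_2)\le(\Delta/2+o(1))\log\rho\big)\doteq\rho^{-\Delta},\tag{3}$$

and the same holds with "$<$".

**Proof of (a).** By hypothesis, $\delta^2\doteq\rho^{-\Delta}$ and $2R+\log(C\delta)=(\Delta/2+o(1))\log\rho$. By (3), both terms of (2) are $\rho^{-\Delta+o(1)}$. ∎

**Proof of (b).** We use a grid version of the familiar scheme that repeats a coarse quantizer and splits its refinement (see [11]). Fix $0<\delta\le1$ and an integer $n\ge1$. Tile $\mathbb R^K$ by cubes of side $\delta$, and cut each into $n^K$ equal subcubes. If $|S|>2$, encode 0 in place of $S$.

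Both descriptions name the cube containing $S$. The first adds the odd coordinates of the subcube, and the second adds the even coordinates. The side reconstructions are the center of the cube. The central reconstruction is the center of the subcube.

In our norm each cube has diameter $\delta$, so all cubes used lie in the ball of radius 3. By (F1) there are at most $(15/\delta)^K$ of them. By (F3), the code has side accuracy $\delta$ and achieves

$$R=\log(15\sqrt n/\delta),\qquad d_1=\delta^2,\qquad d_0=\delta^2/n^2.\tag{4}$$

Take $\delta=\rho^{-\Delta/2}$ and $n=2$. ∎

**Proof of (c).** The expression defining $D_{\rm CC}$ lies between $\max(\varepsilon,d)$ and $\varepsilon+d$. One description of the grid code, with $n=1$ and $\delta=\rho^{-\Delta/2}$, gives $D_{\rm CC}\le\rho^{-\Delta+o(1)}$ by (3).

Conversely, take any code of rate $R$ and distortion at most $d$. By Markov's inequality, $S$ lies within $2\sqrt d$ of one of the $M$ reconstructions with probability at least $3/4-o(1)$. By (F1) and (F2), $M(10\sqrt d)^K>b^K$ for large $K$. Thus $d\ge(b/10)^2e^{-2R}$.

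If $R\le(\Delta/2)\log\rho$, this gives $d\ge(b/10)^2\rho^{-\Delta}$. Otherwise $\varepsilon\ge\rho^{-\Delta+o(1)}$ by (3). ∎

This completes the proof of the main theorem.

## 4. Proof of Theorem 2

Lemma 1 gives, up to a constant, the high-resolution bound of Ozarow and Zamir:

$$d_0d_1\ge\Big(\frac b{20C}\Big)^2e^{-4R}.\tag{5}$$

To see this, apply Markov's inequality to each of the three errors. With probability at least $1/4-o(1)$, the source is $2\sqrt{d_1}$-covered and lies within $2\sqrt{d_0}$ of its central reconstruction. By Lemma 1 we may also require $(m_1,m_2)\in G$. So $S$ lies, with this probability, in a union of at most $M^2(2C\sqrt{d_1})^K$ balls of radius $2\sqrt{d_0}$. By (F1) and (F2), $M^2(20C\sqrt{d_0d_1})^K>b^K$ for large $K$. This proves (5).

The expression defining $D_{\rm SC}$ lies between $\max(\varepsilon^2,\varepsilon d_1,d_0)$ and four times that maximum. Put

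$$\theta_1=\frac{8p\beta}{3p+4\beta},\qquad\theta_2=\frac{4p\beta}{p+4\beta}.$$

Both are smaller than $\Delta$.

*Converse.* Let $\theta>0$, and suppose the maximum is at most $\rho^{-\theta}$ along a sequence $\rho\to\infty$. Then

$$\varepsilon\le\rho^{-\theta/2},\qquad d_0d_1\le\rho^{-\theta},\qquad\varepsilon d_0d_1\le\rho^{-2\theta}.$$

Pass to a subsequence on which $R/(\beta\log\rho)\to t\in[0,\infty]$. The first inequality and (1) force $t<1$. The second and (5) force $t>0$. Put $\alpha=p(1-t)$ and $\gamma=4\beta t$. By (1) and (5), the three inequalities give

$$\alpha\ge\theta/2,\qquad\gamma\ge\theta,\qquad\alpha+\gamma\ge2\theta .$$

On this region, $\alpha/p+\gamma/(4\beta)$ is minimized at one of the corners $(\theta/2,3\theta/2)$ and $(\theta,\theta)$. Its values there are $\theta/\theta_1$ and $\theta/\theta_2$. But $\alpha/p+\gamma/(4\beta)=1$, so $\theta\le\max(\theta_1,\theta_2)$.

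*Achievability.* Use the grid code, together with (4) and (1).

- With $\delta=\rho^{-\theta_1/4}$ and $n=\lceil\rho^{\theta_1/4}\rceil$, we get $\varepsilon\doteq\rho^{-\theta_1/2}$, $d_1=\rho^{-\theta_1/2}$ and $d_0\doteq\rho^{-\theta_1}$. The exponent is $\theta_1$.
- With $\delta=1$ and $n=\lceil\rho^{\theta_2/2}\rceil$, we get $\varepsilon\doteq\rho^{-\theta_2}$, $d_1=1$ and $d_0\doteq\rho^{-\theta_2}$. The exponent is $\theta_2$. ∎

## 5. Relation to the original system

**The encoder of [1] is covered.** It uses the test channel $\hat s_\ell=s+n_\ell$, with independent Gaussian noises of variance $\sigma^2=\rho^{-\Delta}$. By [2], random encoding succeeds with probability tending to 1 if

$$R>I(s;\hat s_\ell)\quad(\ell=1,2),\qquad 2R>I(s;\hat s_1\hat s_2)+I(\hat s_1;\hat s_2).$$

The last sum equals $I(s;\hat s_1)+I(s;\hat s_2)$, by conditional independence given $s$. Also

$$h-\tfrac12\log(2\pi e\sigma^2)\le I(s;\hat s_\ell)\le\tfrac12\log(1+\sigma^{-2}).$$

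Run just above this rate, the code has $R=\log(1/\sigma)+O(1)$. Successful encoding gives squared side errors close to $\sigma^2$, so the code has side accuracy $2\sigma$. Theorem 1(a) therefore applies to it, with the same channel codebooks as in [1].

**The change of decoder closes a gap.** In the arXiv version of [1], bound (136) charges full distortion whenever the two descriptions cannot both be decoded. Steps (138)–(141) multiply $\Pr(I_2\le(\log2)/(2\beta))$ by $\Pr(I_2<R/\beta)$, although both events concern the same branch. The first event alone violates the decoding condition and has probability of order $\rho^{-p}$. So (136) cannot give an exponent above $p$, whereas $\Delta>p$ when $2\beta>p$. Lemma 2 avoids this problem because it never requires both descriptions.

**On–off performance is retained.** Every SC system is a JD system, so JD is at least as good as SC on every channel, including on–off channels. For a fixed encoder one need not choose between decoders. The conditional mean $\mathbb E[S\mid Y_1,Y_2,A_1,A_2]$ is at least as good as both the separate decoder and the decoder of Lemma 2, in every channel state.

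**Power constraints.** On the Gaussian channel, one may draw each codeword conditioned on meeting the power constraint, an event whose probability tends to $1/2$. Each channel event estimated in Lemma 2 involves at most four codewords: the two sent and those of one competing pair. Conditioning therefore multiplies the vanishing error terms by a bounded factor, and (2) is unchanged.
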